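\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\curv}{\mathcal{C}}
\newcommand{\durv}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\redH}{\widetilde{\mathrm{H}}}
\newcommand{\dS}{\mathring{S}}
\newcommand{\dL}{\mathring{L}}

\begin{document}

\title{\textbf{Procongruence curve complexes of affine curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

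\begin{abstract}
Kent proved that the congruence kernel of a surface with at least two punctures
fixes every curve bounding a twice-punctured disk, and deduced that the
procongruence curve complex is simply connected. We extend both statements to
higher degrees. In genus $g\geq2$ with $n\geq1$ punctures, the procongruence
curve complex is $(n-1)$-connected and the profinite curve complex is
$n$-connected. For both, the top degree of nonzero mod $p$ cohomology is exactly
$2g-3+n$, as for the discrete complex. One more degree of connectivity for the
procongruence complexes is equivalent to the congruence kernels being perfect.
\end{abstract}

\section{Introduction}

Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures and
$\chi(S)<0$, and let $\Gamma(S)$ be its pure mapping class group. We call $S$
\textit{affine} if $n\geq1$. A subgroup of $\Gamma(S)$ is a \textit{congruence
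subgroup} if it contains the kernel of $\Gamma(S)\to\Out(\pi_1(S)/N)$ for some
characteristic $N$ of finite index. Ivanov asked whether all subgroups of finite
index arise this way \cite{IvanovProblems}. Equivalently, he asked whether the
\textit{congruence kernel}
\[
\K(S)=\ker\Big(\widehat{\Gamma}(S)\to\Out\big(\widehat{\pi_1(S)}\big)\Big)
\]
is trivial, where hats denote profinite completion. The answer is yes in genus
zero \cite{DDH}, one \cite{Asada} and two \cite{BoggiOpen,BoggiPro}, and is
unknown in higher genus.

Harer \cite{Harer} proved that the curve complex $\curv(S)$ has the homotopy
type of a nontrivial wedge of spheres of dimension
\[
h(S)=\begin{cases}
n-4 & \text{if } g=0,\\
2g-2 & \text{if } n=0,\\
2g-3+n & \text{otherwise.}
\end{cases}
\]
Boggi \cite{Boggi2006} proposed to approach Ivanov's question through a
profinite form of this theorem. His \textit{profinite} and
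\textit{procongruence curve complexes}, $\widehat{\curv}(S)$ and
$\check{\curv}(S)$, are the inverse limits of the quotients $\curv(S)/\kappa$
over subgroups of finite index and over congruence subgroups. They are profinite
spaces of dimension $3g-4+n$.

The proof of the main theorem of \cite{Boggi2006} has a gap, see
\cite[\S11]{Kent}, and the following is what we know to have been established in
arbitrary genus. The finite quotients have no reduced \textit{rational} homology
below degree $h(S)$ \cite{Boggi2006,Putman}. When $h(S)\geq2$, the space
$\widehat{\curv}(S)$ is simply connected \cite{BoggiGalois}. Finally, there is
the theorem of Kent \cite[Theorem 13]{Kent}. Let $S$ be affine, let $\dS$ be $S$
with a point removed, and let $\calP$ be the set of essential curves on $\dS$
that become peripheral in $S$. Then
\begin{equation}\label{KentTheorem}
\K(\dS)\subset\overline{\Gamma(\dS)_\gamma}
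\quad\text{for all }\gamma\in\calP,
\end{equation}
where the subscript denotes the stabilizer, and $\check{\curv}(\dS)$ is simply
connected.\footnote{The second conclusion needs $h(\dS)\geq2$. By Theorem
\ref{Dimension} it fails for $S_{0,5}$ and $S_{1,2}$.}

Our main theorem, proven in Section \ref{Cornering}, shows that every further
puncture adds a degree of connectivity, and it establishes the dimension half of
Harer's theorem in full.

\begin{theo}
Let $g\geq2$ and $n\geq1$, and let $p$ be a prime.
\begin{enumerate}
\item The space $\check{\curv}(S_{g,n})$ is $(n-1)$-connected, and
$\widehat{\curv}(S_{g,n})$ is $n$-connected.
\item The group $\redH^i(\check{\curv}(S_{g,n});\FF_p)$ vanishes for
$i>2g-3+n$ and is nonzero for $i=2g-3+n$.
\item There is a nonzero $\FF_p$-vector space $E$ such that, for all $i$,
\[
\redH^i\big(\check{\curv}(S_{g,n});\FF_p\big)\cong
E\otimes\redH^{i-n+1}\big(\check{\curv}(S_{g,0});\FF_p\big).
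\]
\end{enumerate}
Statements 2 and 3 also hold for $\widehat{\curv}$.
\end{theo}

Kent's simple connectivity is the case $n=2$ of the first statement. The second
holds for every hyperbolic surface, with $h(S)$ in place of $2g-3+n$, and it is
a property of the limit only. Indeed, Chan, Galatius and Payne \cite{CGP} show
that $\curv(S_{g,0})/\Gamma(S_{g,0})$ has rational homology in degree
$2g-1=h+1$ when $g=3$, $g=5$ or $g\geq7$. By transfer, so does every finite
quotient.

The inclusion \eqref{KentTheorem} is the degree zero case of the next theorem,
which is a much shorter step from Kent's work. See Section \ref{PointPushing}.

\begin{theo}
Let $S$ be affine and $\gamma\in\calP$. For every finite $\Gamma(\dS)$-module
$M$, restriction is an isomorphism
$\varinjlim\rmH^*(\kappa;M)\to\varinjlim\rmH^*(\kappa_\gamma;M)$,
where $\kappa$ runs over the congruence subgroups of $\Gamma(\dS)$.
\end{theo}

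One would like to know that $\check{\curv}(S)$ is $(h(S)-1)$-connected, and that
$\K(S)=1$. We prove neither in genus three or more. In Section \ref{Remaining}
we show that the very next degree is already a form of Ivanov's question.

\begin{theo}
Fix $G\geq3$ and $n\geq2$. The spaces $\check{\curv}(S_{g,n})$ are $n$-connected
for all $3\leq g\leq G$ if and only if $\K(S_{g,0})$ is topologically perfect
for all $3\leq g\leq G$.
\end{theo}

The outline of our argument is Harer's. He compares $\curv(\dS)$ with
$\curv(S)$, and bounds the dimension for closed surfaces by filtering by links.
For the comparison we use the description of its fibers as trees, due to Kent,
Leininger and Schleimer \cite{KLS}. The work lies in carrying this out with
cochains that are invariant under a congruence subgroup. Ivanov's purity theorem
\cite{Ivanov}, applied in finite covers, shows that the trees remain acyclic.
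The inclusion \eqref{KentTheorem} shows that a join remains a join in the limit.

\section{Levels and cochains}

Our induction cuts surfaces apart, so a \textit{surface} will be a finite,
possibly empty, disjoint union of surfaces $S_j$ as above. We let $\Gamma(S)$
and $\K(S)$ be the products of the $\Gamma(S_j)$ and of the $\K(S_j)$. The
congruence subgroups are those containing a product of congruence subgroups. By
compactness, they are the subgroups of finite index whose closures contain
$\K(S)$.

The simplices of $\curv(S)$ are the nonempty multicurves. Thus $\curv(S)$ is the
join of the $\curv(S_j)$, the complex $\curv(S_{0,3})$ is empty, and
$\curv(S_{0,4})$ and $\curv(S_{1,1})$ are discrete. We define $h(S)$ by
$h(S)+1=\sum(h(S_j)+1)$.

\begin{theorem}[Ivanov, Theorem 1.2 of \cite{Ivanov}]\label{Purity}
A homeomorphism of a surface that acts trivially on $\rmH_1(\,\cdot\,;\FF_3)$
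and preserves a multicurve preserves each of its curves, with orientation, and
each complementary component. \qed
\end{theorem}

Let $L$ be a closed normal subgroup of $\widehat{\Gamma}(S)$ contained in
$\K(S)$. An \textit{$L$-level}, or simply a \textit{level}, is a normal subgroup
of finite index in $\Gamma(S)$ that acts trivially on $\rmH_1(S;\FF_3)$ and
whose closure contains $L$. Levels are closed under finite intersections, and
their closures intersect in $L$. Every subgroup of finite index whose closure
contains $L$ contains a level. In particular, every congruence subgroup does. We
call the $\K(S)$-levels \textit{congruence levels}. Put
\[
\curv_L(S)=\varprojlim\curv(S)/\kappa ,
\]
the limit over $L$-levels, taken in simplicial profinite sets after barycentric
subdivision \cite{Quick}. This is $\check{\curv}(S)$ when $L=\K(S)$ and
$\widehat{\curv}(S)$ when $L=1$. Intermediate $L$ are needed for the induction.

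\begin{lemma}\label{Separate}
Finitely many distinct multicurves lie in distinct orbits of some congruence
level.
\end{lemma}

\begin{proof}
Let $T_\sigma$ be the product of the Dehn twists in the curves of $\sigma$. If
$\sigma\neq\tau$ then $T_\sigma\neq T_\tau$. The congruence subgroups intersect
trivially \cite{Grossman}, so these elements differ modulo some congruence level
$\kappa$. If we had $\tau=k\sigma$ with $k\in\kappa$, then
$T_\tau=kT_\sigma k^{-1}$ would agree with $T_\sigma$ modulo $\kappa$.
\end{proof}

Fix a prime $p$. Coefficients are in $\FF_p$ unless indicated. For a chain
complex $D$ of $\FF_p\Gamma(S)$-modules, let $A(D)$ be the complex of
\textit{smooth} cochains, meaning those fixed by some level. For a simplicial
complex $X$ we write $A(X)$ for the smooth cochains on its augmented chain
complex. By Theorem \ref{Purity}, levels act without inversions on all the
complexes that we consider. So
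\[
\rmH^*(A(X))=\varinjlim\redH^*(X/\kappa),
\qquad\text{and in particular}\qquad
\rmH^*\big(A(\curv(S))\big)=\redH^*(\curv_L(S)).
\]

A homology class of $D$ is \textit{detected} if it pairs nontrivially with a
smooth cocycle. We say that $D$ is \textit{bounded by $d$} if
\begin{itemize}
\item $\rmH^i(A(D))=0$ for $i>d$, and
\item every nonzero class in $\rmH_i(D)$ with $i\geq d$ is detected.
\end{itemize}
A complex bounded by $d$ is bounded by $d+1$. For a simplicial complex, the
displayed formula shows that the condition is unaffected by subdivision.

Suppose that $\Gamma(S)$ permutes a basis of $D$ up to sign, and that the
subcomplex $D'$ is spanned by an invariant part of this basis. Smooth cochains
on $D'$ extend by zero, so we have a short exact sequence
\begin{equation}\label{Exact}
0\to A(D/D')\to A(D)\to A(D')\to0 .
\end{equation}

\begin{lemma}\label{Extension}
In this situation, if $D'$ and $D/D'$ are bounded by $d$, then so is $D$.
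\end{lemma}

\begin{proof}
The vanishing follows from \eqref{Exact}. Let $z\in\rmH_i(D)$ be nonzero, with
$i\geq d$. If its image in $\rmH_i(D/D')$ is nonzero, we pull back a cocycle
detecting that image. Otherwise $z$ comes from a nonzero class of $D'$, detected
by some $u\in\rmH^i(A(D'))$. As $\rmH^{i+1}(A(D/D'))=0$, the class $u$ extends
to $D$, and the extension detects $z$.
\end{proof}

Now let $D=\bigoplus_{\sigma\in I}D_\sigma$, where $\Gamma(S)$ permutes the
summands with finitely many orbits. Call a cochain on $D_\sigma$ smooth if it is
fixed by $\kappa_\sigma$ for some level $\kappa$.

\begin{lemma}\label{Sum}
If $\rmH^i(A(D_\sigma))=0$ for all $\sigma$, then $\rmH^i(A(D))=0$. If $I$ is a
set of multicurves and every $D_\sigma$ is bounded by $d$, then so is $D$.
\end{lemma}

\begin{proof}
Let $u$ be an $i$-cocycle fixed by a level $\kappa$, and let
$\sigma_1,\dots,\sigma_r$ represent the $\kappa$-orbits in $I$. There is a level
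$\lambda\subset\kappa$ such that, for each $j$, the restriction of $u$ to
$D_{\sigma_j}$ is $\delta v_j$ with $v_j$ fixed by $\lambda_{\sigma_j}$. In each
$\lambda$-orbit choose one element, and write it as $k\sigma_j$ with
$k\in\kappa$. The cochain $kv_j$ is a primitive of $u$ on $D_{k\sigma_j}$. It is
fixed by $\lambda_{k\sigma_j}$ because $\lambda$ is normal. These cochains
therefore extend to a $\lambda$-invariant primitive of $u$.

For detection, let $z=\sum z_\sigma$ be a homology class of degree at least $d$
with $z_\tau\neq0$, and let $u$ be a smooth cocycle on $D_\tau$ detecting
$z_\tau$. By Lemma \ref{Separate}, there is a level $\kappa$ such that
$\kappa_\tau$ fixes $u$ and the orbit $\kappa\tau$ contains no other $\sigma$
with $z_\sigma\neq0$. Extend $u$ invariantly over $\kappa\tau$ and by zero
elsewhere. The result detects $z$.
\end{proof}

\section{Point pushing}\label{PointPushing}

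Let $x$ be a point in a component $S_0$ of $S$. Put $\dS=S-\{x\}$ and
$\pi=\pi_1(S_0,x)$. We have Birman's exact sequence
\[
1\to\pi\to\Gamma(\dS)\xrightarrow{\ F\ }\Gamma(S)\to1 .
\]
Let $\calP$ be the set of curves bounding a disk that contains $x$ and exactly
one puncture of $S$. It is empty if $S_0$ is closed. Otherwise it is infinite,
with finitely many $\Gamma(\dS)$-orbits. For $\gamma\in\calP$, the map
$F\colon\Gamma(\dS)_\gamma\to\Gamma(S)$ is onto, and its kernel is
$\langle T_\gamma\rangle\subset\pi$.

We quote three facts. They are proved in the references for connected surfaces,
and pass at once to disjoint unions.

\begin{theorem}\label{Known}
\leavevmode
\begin{enumerate}
\item \textup{(Asada \cite{Asada}; see Theorem 7 of \cite{Kent} and its proof.)}
If $N\subset\pi$ is characteristic of finite index, the kernel of
$\Gamma(\dS)\to\Aut(\pi/N)$ is a congruence subgroup. Every subgroup of finite
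index in $\pi$ contains $\kappa\cap\pi$ for some congruence subgroup $\kappa$.
\item \textup{(Matsumoto \cite{Matsumoto} for affine $S_0$; Boggi
\cite{BoggiPro} and Hoshi--Mochizuki \cite{HM} in general.)}
The map $\widehat{F}$ carries $\K(\dS)$ isomorphically onto $\K(S)$.
\item \textup{(Kent, Theorem 13 and Proposition 8 of \cite{Kent}.)}
The inclusion \eqref{KentTheorem} holds. \qed
\end{enumerate}
\end{theorem}

Fix a closed subgroup $\dL\subset\K(\dS)$, normal in $\widehat{\Gamma}(\dS)$,
and let $L=\widehat{F}(\dL)\subset\K(S)$. The image of an $\dL$-level contains
an $L$-level, and the preimage of an $L$-level contains an $\dL$-level. So the
two notions of smooth cochain on $\curv(S)$ agree.

\begin{lemma}\label{Uniform}
For each $\dL$-level $\kappa$ we have $\dL\subset\overline{\kappa_\gamma}$ for
all $\gamma\in\calP$. Moreover, there is one $L$-level $\eta$ such that
$\eta\subset F(\kappa_\gamma)$ for all $\gamma\in\calP$.
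\end{lemma}

\begin{proof}
Since $\overline{\kappa}$ is open,
$\overline{\kappa_\gamma}=\overline{\kappa}\cap\overline{\Gamma(\dS)_\gamma}$.
This contains $\dL$ by \eqref{KentTheorem}. Hence $F(\kappa_\gamma)$ is a
subgroup of finite index whose closure contains $L$. Choose $\eta$ inside
$F(\kappa_\gamma)$ for one $\gamma$ in each $\Gamma(\dS)$-orbit. As $\kappa$ and
$\eta$ are normal, it serves for every $\gamma$.
\end{proof}

\begin{lemma}\label{Good}
Let $N$ be a normal subgroup of a group $G$. Assume that $N$ is finitely
generated, and is free, free abelian, or a closed surface group. Let
$\{G_\kappa\}$ be a downward directed family of subgroups such that the
$N_\kappa=G_\kappa\cap N$ have finite index in $N$ and are cofinal among such
subgroups. For each finite $G$-module $M$, inflation is an isomorphism
\[
\varinjlim\rmH^*(G_\kappa/N_\kappa;M)\to\varinjlim\rmH^*(G_\kappa;M),
\]
the limits being over those $\kappa$ for which $N_\kappa$ acts trivially on $M$.
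\end{lemma}

\begin{proof}
The groups $\rmH^b(N_\kappa;M)$ are finite, and $N$ is good in the sense of
Serre \cite[I.2.6]{Serre}. So for $b>0$ each of them maps to zero at a later
stage. The limit of the Hochschild--Serre spectral sequences is therefore
concentrated in the row $b=0$.
\end{proof}

\begin{theorem}\label{AllDegrees}
Let $M$ be a finite $\Gamma(\dS)$-module, and let $\kappa$ run over the
sufficiently deep $\dL$-levels. Then inflation
$\varinjlim\rmH^*(F(\kappa);M)\to\varinjlim\rmH^*(\kappa;M)$ is an isomorphism.
For $\gamma\in\calP$, so is restriction
$\varinjlim\rmH^*(\kappa;M)\to\varinjlim\rmH^*(\kappa_\gamma;M)$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{Good} with $N=\pi$, by Theorem \ref{Known}(1).
Finitely generated subgroups of $\pi$ are separable \cite{Scott}, so the lemma
also applies to the $\kappa_\gamma$ with $N=\langle T_\gamma\rangle$.
Restriction is thus identified with
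$\varinjlim\rmH^*(F(\kappa);M)\to\varinjlim\rmH^*(F(\kappa_\gamma);M)$.
By Lemma \ref{Uniform}, these two families of subgroups are cofinal in each
other.
\end{proof}

\section{Stabilizers}

Let $\sigma$ be a multicurve in $S$, and let $\Gamma^0_\sigma$ be the group of
mapping classes that preserve each of its curves with orientation. It contains
$\kappa_\sigma$ for every level $\kappa$. Cutting along $\sigma$ gives an exact
sequence
\[
1\to\ZZ^\sigma\to\Gamma^0_\sigma\xrightarrow{\ q\ }\Gamma(S-\sigma)\to1 ,
\]
in which $\ZZ^\sigma$ is generated by the twists in the curves of $\sigma$. The
next proposition is known, see \cite{BoggiPro}, and we include a proof. Only its
first part is needed for the main theorem.

\begin{proposition}\label{Cutting}
Let $\kappa$ run over the congruence levels of $\Gamma(S)$.
\begin{enumerate}
\item Every congruence subgroup of $\Gamma(S-\sigma)$ contains some
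$q(\kappa_\sigma)$.
\item Every $q(\kappa_\sigma)$ is a congruence subgroup of $\Gamma(S-\sigma)$.
\item Every subgroup of finite index in $\ZZ^\sigma$ contains some
$\kappa\cap\ZZ^\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S$ is connected. In 1 and 2 it is enough to treat one
component $R$ of $S-\sigma$ at a time.

1. Let $N_R\subset\pi_1(R)$ be characteristic of finite index. By \cite{Scott},
there is a characteristic $N\subset\pi_1(S)$ of finite index with
$N\cap\pi_1(R)\subset N_R$. Let $S_N$ be the corresponding cover, and take
$\kappa$ in the kernel of $\Gamma(S)\to\Out(\pi_1(S)/[N,N]N^3)$. Represent
$k\in\kappa_\sigma$ by a homeomorphism preserving $\sigma$. It has a lift to
$S_N$ that commutes with the deck group and acts trivially on
$\rmH_1(S_N;\FF_3)$. By Theorem \ref{Purity}, this lift preserves each component
of the preimage of $R$. It commutes with the deck group
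$\pi_1(R)/(N\cap\pi_1(R))$ of such a component. So $k|_R$ induces an inner
automorphism of that group, and hence of $\pi_1(R)/N_R$.

2. View $R$ as having boundary circles along $\sigma$. Choose a point on each,
and let $\Pi$ be the profinite completion of the fundamental groupoid of $R$ on
these points. Let $\Gamma_\partial$ be the pure mapping class group of $R$
relative to the boundary, $Z$ its subgroup of boundary twists, and $G$ its
closure in $\Aut(\Pi)$.

An element of the kernel of $G\to\Out(\widehat{\pi_1(R)})$ sends each path $a$
from $s$ to $t$ to $z_s^{-1}az_t$, for suitable loops $z_s$. It fixes the
boundary loops, so $z_s$ centralizes the boundary loop at $s$. Hence $z_s$ is a
profinite power of that loop \cite[Lemma 2.1.2]{Nakamura}. The kernel is
therefore $\overline{Z}$, and $G/\overline{Z}$ is the congruence completion of
$\Gamma(R)$.

By van Kampen's theorem, there is an open subgroup $U\subset G$ such that
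extension by the identity takes $U\cap\Gamma_\partial$ into $\kappa$. As $U$ is
open, $U\overline{Z}=UZ$. So the image of $U\cap\Gamma_\partial$ in
$\Gamma(R)=\Gamma_\partial/Z$ is the preimage of the open subgroup
$U\overline{Z}/\overline{Z}$. It is a congruence subgroup, and it lies in
$q(\kappa_\sigma)$.

3. Applying 1 to $\sigma-\{c\}$ for each $c\in\sigma$, we reduce to a single
curve $c$. Given $m$, we must find a congruence quotient in which the order of
$T_c$ is divisible by $m$. Choose a finite characteristic cover, of degree $d$,
in which the lifts $c_i$ of $c$ are nonseparating. A power of $T_c$ lifts to
$\prod T_{c_i}$. This acts on the integral homology of the cover as $1+\nu$,
where $\nu(y)=\sum\langle y,c_i\rangle c_i$. We have $\nu^2=0$, and $\nu\neq0$
because $\langle y,\nu(y)\rangle=\sum\langle y,c_i\rangle^2$. Let $e$ be the
greatest common divisor of the entries of $\nu$. Then $1+\nu$ has order $md$
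modulo $mde$. The action on the homology of the cover modulo $mde$, taken modulo
the deck group, is the desired quotient.
\end{proof}

Given $L$, let $L_\sigma\subset\widehat{\Gamma}(S-\sigma)$ be the intersection
of the closures of the groups $q(\kappa_\sigma)$, over all $L$-levels $\kappa$.
These groups are normal of finite index, so $L_\sigma$ is closed and normal. It
lies in $\K(S-\sigma)$ by Proposition \ref{Cutting}(1). Each $q(\kappa_\sigma)$
contains an $L_\sigma$-level, and by compactness each $L_\sigma$-level contains
some $q(\kappa_\sigma)$. This proves the following.

\begin{lemma}\label{Induced}
A cochain on $\curv(S-\sigma)$, or on an invariant subdivision, is fixed by
$\kappa_\sigma$ for some $L$-level $\kappa$ if and only if it is smooth with
respect to $L_\sigma$. \qed
\end{lemma}

\section{Forgetting a puncture}

We return to the notation of Section \ref{PointPushing}. Let $\durv$ be the full
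subcomplex of $\curv(\dS)$ on the vertices outside $\calP$. Forgetting $x$ gives
an equivariant simplicial map $f\colon\durv\to\curv(S)$.

For a multicurve $\sigma$ in $S$, let $\calT_\sigma$ be the tree dual to the
preimage of $\sigma\cap S_0$ in the universal cover of $S_0$. It is a point if
$\sigma$ misses $S_0$. By \cite[Lemma 2.1 and \S7]{KLS}, the simplices of
$\durv$ with image $\sigma$ are of two kinds. Those of dimension $\dim\sigma$
correspond to the vertices of $\calT_\sigma$, by recording the complementary
region in which a fixed lift of $x$ lies. The others have dimension
$\dim\sigma+1$, and contain two curves bounding an annulus around $x$. They
correspond to the edges of $\calT_\sigma$. These correspondences respect
incidence and the action of $\pi$.

\begin{lemma}\label{Trees}
The map $f^*\colon A(\curv(S))\to A(\durv)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter the mapping cone of $f$ on augmented chains by the skeleta of $\curv(S)$
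and their preimages. Each graded piece is a sum, over the $\sigma$ of one
dimension, of shifted copies of the augmented chain complexes of the trees
$\calT_\sigma$. By \eqref{Exact} and Lemma \ref{Sum}, it suffices to prove
exactness of
\[
0\to\FF_p\to A^0(\calT_\sigma)\to A^1(\calT_\sigma)\to0 .
\]
Here smoothness refers to the groups
$\kappa_\sigma=\{k\in\kappa\mid F(k)\sigma=\sigma\}$. As $\calT_\sigma$ is
connected, only surjectivity on the right is in question.

Let $\omega$ be a $1$-cochain fixed by $\kappa_\sigma$. Since $\calT_\sigma$ is
a tree, $\omega=\delta\varphi$ for some function $\varphi$ on its vertices. We
claim that $\varphi$ is smooth. For $a\in\kappa\cap\pi$ the function
$a\varphi-\varphi$ is constant, and this defines a homomorphism
$\kappa\cap\pi\to\FF_p$. Its kernel contains a characteristic subgroup $N$ of
finite index in $\pi$. So $\varphi$ descends to $\calT_\sigma/N$, which is the
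graph dual to the preimage of $\sigma\cap S_0$ in the cover $S_N\to S_0$.

By Theorem \ref{Known}(1), some level $\lambda$ acts trivially on
$\pi/[N,N]N^3$. Let $k\in\lambda_\sigma$, and lift $k|_{S_0}$ to $S_N$ so as to
fix the basepoint over $x$. The action of $k$ on $\calT_\sigma/N$ is the action
of this lift on the dual graph. The lift acts trivially on
$\rmH_1(S_N;\FF_3)=N/[N,N]N^3$, so it fixes every vertex of that graph by
Theorem \ref{Purity}. Thus $\lambda_\sigma$ fixes $\varphi$.
\end{proof}

Let $E_\calP$ be the space of smooth functions $\calP\to\FF_p$ modulo constants.

\begin{theorem}\label{Join}
If $S_0$ is closed, then
$\redH^i(\curv_{\dL}(\dS))\cong\redH^i(\curv_L(S))$. If $S_0$ is affine, then
$E_\calP\neq0$ and
\[
\redH^i\big(\curv_{\dL}(\dS)\big)\cong
E_\calP\otimes\redH^{i-1}\big(\curv_L(S)\big).
\]
In either case, if $\curv(S)$ is bounded by $h(S)$, then $\curv(\dS)$ is bounded
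by $h(\dS)$.
\end{theorem}

\begin{proof}
Trees are contractible, so the filtration in Lemma \ref{Trees} also shows that
$f$ is an isomorphism on ordinary homology. When $S_0$ is closed we have
$\durv=\curv(\dS)$ and $h(\dS)=h(S)$, and there is nothing more to prove.

Let $S_0$ be affine. No two vertices in $\calP$ are adjacent, and $f$ maps the
link of each isomorphically onto $\curv(S)$. So $f$ extends, by the identity on
$\calP$, to an equivariant map to the join,
\[
\curv(\dS)\to\calP*\curv(S),
\]
which is bijective on the simplices meeting $\calP$. By \eqref{Exact}, Lemma
\ref{Trees} and the Five Lemma, this map is an isomorphism on smooth cohomology.
It is likewise an isomorphism on ordinary homology.

The group acts diagonally on the join. We claim that, nevertheless,
$A(\calP*\curv(S))$ is the tensor product $A(\calP)\otimes A(\curv(S))$, with
the usual shift of degree. Products of smooth cochains are smooth. Conversely,
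let $u$ be fixed by a level $\kappa$. Its restriction to $\curv(S)$ is smooth,
so we need only consider its values $u(\gamma,\sigma)$ on the simplices
$\gamma*\sigma$, where $\gamma\in\calP$ and $\sigma$ may be empty.

Take $\eta$ from Lemma \ref{Uniform}. The cochain $u(\gamma,\cdot\,)$ is fixed
by $F(\kappa_\gamma)$, and hence by $\eta$, for every $\gamma$. For $k$ in the
level $\lambda=\kappa\cap F^{-1}(\eta)$ we obtain
\[
u(k\gamma,\sigma)=u\big(\gamma,F(k)^{-1}\sigma\big)=u(\gamma,\sigma).
\]
So on these simplices $u=\sum_O\mathbf{1}_O\otimes u(\gamma_O,\cdot\,)$, where
$O$ runs over the finitely many $\lambda$-orbits in $\calP$ and
$\gamma_O\in O$. This proves the claim, and the K\"unneth formula gives the
stated isomorphism.

That isomorphism is compatible with the pairings and with
$\redH_i(\curv(\dS))\cong\redH_0(\calP)\otimes\redH_{i-1}(\curv(S))$.
By Lemma \ref{Separate}, any function on a finite subset of $\calP$ extends to a
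smooth function. So $E_\calP\neq0$, and every functional on a finite dimensional
subspace of $\redH_0(\calP)$ comes from $E_\calP$. A nonzero class in
$\redH_i(\curv(\dS))$ therefore contracts with some element of $E_\calP$ to a
nonzero class in $\redH_{i-1}(\curv(S))$. If the latter is detected, so is the
former. Since $h(\dS)=h(S)+1$, the last assertion follows.
\end{proof}

\section{Cornering the cohomology}\label{Cornering}

We begin with the upper bound.

\begin{theorem}\label{Dimension}
For every surface $S$ and every $L$, the complex $\curv(S)$ is bounded by
$h(S)$. In particular, $\redH^i(\curv_L(S))$ vanishes for $i>h(S)$ and is
nonzero for $i=h(S)$.
\end{theorem}

\begin{proof}
The second sentence follows from the first, since $\redH_{h(S)}(\curv(S))\neq0$
by Harer's theorem. We prove the first for all $L$ at once, by induction on the
number of curves in a pants decomposition of $S$.

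If some puncture can be filled in leaving its component hyperbolic, we apply
Theorem \ref{Join}. So assume that every component is $S_{0,3}$, or $S_{1,1}$,
or closed.

If no component is closed, then $\dim\curv(S)=h(S)$, and the vanishing is clear.
Every cochain of top degree is a cocycle, and Lemma \ref{Separate} provides a
smooth one that is nonzero on any given nonzero chain.

Finally, let $S=S_0\sqcup S'$ with $S_0$ closed. Let $Y_k$ be the full
subcomplex of the barycentric subdivision of $\curv(S_0)$ on the multicurves
with at least $k$ curves, and let $X_k=Y_k*\curv(S')$. Then $X_1$ is a
subdivision of $\curv(S)$, and $X_k=\curv(S')$ for large $k$. By induction,
applied to the projection of $L$ to $\widehat{\Gamma}(S')$, the complex
$\curv(S')$ is bounded by $h(S')\leq h(S)$. By Lemma \ref{Extension}, it remains
to show that each relative chain complex $C_*(X_k,X_{k+1})$ is bounded by
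$h(S)$.

Multicurves $\sigma\subset S_0$ with exactly $k$ curves are pairwise nonadjacent
in $X_k$. The link of such a $\sigma$ in $X_k$ lies in $X_{k+1}$, and is a
subdivision of $\curv(S-\sigma)$. Hence
\[
C_*(X_k,X_{k+1})=\bigoplus_{\sigma}\widetilde{C}_{*-1}(\operatorname{link}\sigma).
\]
By Lemma \ref{Induced} and induction, the summand indexed by $\sigma$ is bounded
by $h(S-\sigma)+1$. Each component $R$ of $S_0-\sigma$ is affine, so
$h(R)+1\leq-\chi(R)$. On the other hand $h(S_0)=-\chi(S_0)$. Therefore
\[
h(S-\sigma)+1\leq-\chi(S_0)+h(S')+1=h(S),
\]
and Lemma \ref{Sum} completes the proof.
\end{proof}

Taking $L=\K(S)$ and $L=1$ in Theorem \ref{Dimension} and in the next theorem
gives the main theorem of the introduction. Note that $L_0=\K(S_{g,0})$ in the
first case, by Theorem \ref{Known}(2).

\begin{theorem}\label{Main}
Let $S=S_{g,n}$ with $g\geq2$ and $n\geq1$, and let $L_0$ be the image of $L$ in
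$\widehat{\Gamma}(S_{g,0})$. There is a nonzero vector space $E$ such that
\begin{equation}\label{Shift}
\redH^i\big(\curv_L(S)\big)\cong
E\otimes\redH^{i-n+1}\big(\curv_{L_0}(S_{g,0})\big)
\quad\text{for all }i.
\end{equation}
The space $\curv_L(S)$ is $(n-1)$-connected, and it is $n$-connected if $L=1$.
\end{theorem}

\begin{proof}
Fill in the punctures one at a time and apply Theorem \ref{Join}. Each of the
first $n-1$ steps lowers the degree by one and contributes a nonzero tensor
factor. The last step is an isomorphism. This gives \eqref{Shift}. As
$\curv(S_{g,0})$ is connected, we get $\redH^i(\curv_L(S))=0$ for $i\leq n-1$
and every $p$.

For the fundamental group we use the argument of Boggi and Kent. The complex
$\curv(S)$ is simply connected. By Armstrong's theorem \cite{Armstrong},
$\pi_1(\curv(S)/\kappa)$ is the quotient of $\kappa$ by the subgroup generated
by its vertex stabilizers. Inverse limits of profinite groups are exact, so we
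get a surjection
\[
L=\varprojlim\widehat{\kappa}\longrightarrow
\varprojlim\widehat{\pi}_1(\curv(S)/\kappa),
\]
whose target is the fundamental group of $\curv_L(S)$, see \cite[\S5]{Kent}. If
$n\geq2$, we may view $S$ as an affine surface with a point removed. Then
$L\subset\overline{\kappa_\gamma}$ for all $\kappa$ by Lemma \ref{Uniform}, and
the surjection is trivial. It is also trivial when $L=1$, and this applies to
$S_{g,0}$ as well. In that case $\redH^1(\widehat{\curv}(S_{g,0}))=0$, and
\eqref{Shift} gives vanishing in degree $n$.

We finish with the profinite Hurewicz theorem \cite{ArtinMazur,Quick}. If the
first nonzero homotopy group $P$ of a simply connected profinite space lies in
degree $i$, then its $i$th cohomology is the group $\Hom(P,\FF_p)$ of continuous
homomorphisms. This is nonzero for some $p$.
\end{proof}

\section{The remaining degrees}\label{Remaining}

The reduced cohomology of $\check{\curv}(S_{g,n})$ now lies in the degrees from
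$n$ to $2g-3+n$. We end by identifying the lowest of these groups. For a
connected surface of genus $g$, put
\[
\calH^i_g=\varinjlim\rmH^i(\kappa;\FF_p),
\]
the limit over congruence levels. By Theorems \ref{AllDegrees} and
\ref{Known}(2), it does not depend on the number of punctures. We have
$\calH^1_g=\Hom(\K,\FF_p)$, so $\calH^1_g$ vanishes for all $p$ exactly when
$\K$ is topologically perfect.

If the mapping class group is good and has the congruence subgroup property,
then $\calH^i_g=0$ for all $i>0$. This is so for $g\leq2$. Indeed, the groups
$\Gamma(S_{0,3})$, $\Gamma(S_{1,1})$ and $\Gamma(S_{2,0})$ are virtually
iterated extensions of finitely generated free groups, and so are good
\cite[I.2.6]{Serre}.

\begin{proposition}\label{Identify}
Let $g\geq2$, and suppose that $\calH^i_{g'}=0$ for $0<i\leq j$ and all $g'<g$.
Then
\[
\redH^i\big(\check{\curv}(S_{g,0})\big)\cong\calH^i_g
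\quad\text{for }0<i\leq\min\{j,\,2g-3\}.
\]
\end{proposition}

\begin{proof}
Write $\curv=\curv(S_{g,0})$. For each congruence level $\kappa$ there is a
spectral sequence converging to equivariant cohomology,
\[
E_1^{a,b}=\bigoplus_\sigma\rmH^b(\kappa_\sigma)
\ \Longrightarrow\ \rmH^{a+b}_\kappa(\curv),
\]
where $\sigma$ runs over the $\kappa$-orbits of $a$-simplices. The row $b=0$
computes the cohomology of $\curv/\kappa$.

By Proposition \ref{Cutting}, Lemma \ref{Good} with $N=\ZZ^\sigma$, and the
K\"unneth formula,
\[
\varinjlim\rmH^*(\kappa_\sigma)\cong\bigotimes_R\calH^*_{g(R)},
\]
where $R$ runs over the components of $S_{g,0}-\sigma$. Each has genus
$g(R)<g$, so this limit vanishes in degrees $0<b\leq j$. For such $b$, an
element of $E_1^{a,b}$ has finitely many coordinates, and one level
$\lambda\subset\kappa$ kills them all. As $\lambda$ is normal, it kills their
conjugates too, so the element maps to zero at level $\lambda$.

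The rows $0<b\leq j$ thus vanish in the limit, and
$\redH^i(\check{\curv}(S_{g,0}))\cong\varinjlim\rmH^i_\kappa(\curv)$ for
$0<i\leq j$. Since $\curv$ is $(2g-3)$-connected,
$\rmH^i_\kappa(\curv)\cong\rmH^i(\kappa)$ for $i\leq2g-3$.
\end{proof}

\begin{theorem}\label{Sharp}
Fix $G\geq3$, $n\geq2$ and $j\in\{1,2,3\}$. The following are equivalent.
\begin{enumerate}
\item The space $\check{\curv}(S_{g,n})$ is $(n-1+j)$-connected for
$3\leq g\leq G$.
\item We have $\calH^i_g=0$ for $0<i\leq j$, for $3\leq g\leq G$, and for all
$p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Main} and the Hurewicz theorem, the first statement says that
$\redH^i(\check{\curv}(S_{g,0}))=0$ for $0<i\leq j$, for $3\leq g\leq G$, and
for all $p$. We have $j\leq2g-3$ in this range, and $\calH^i_g=0$ for $i>0$ and
$g\leq2$. So both implications follow from Proposition \ref{Identify} by
induction on $g$.
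\end{proof}

The case $j=1$ is the last theorem of the introduction. In genus two,
Proposition \ref{Identify} removes the one undecided degree, and the reduced
cohomology of $\check{\curv}(S_{2,n})$ is concentrated in Harer's degree. In
genus three the undecided degrees are $n$, $n+1$ and $n+2$, and the groups there
are
\[
E\otimes\calH^1_3,\qquad E\otimes\calH^2_3,\qquad E\otimes\calH^3_3 .
\]
All three would vanish if $\Gamma(S_{3,0})$ were good and had the congruence
subgroup property. We do not know whether any of them does.

{\small
\begin{thebibliography}{99}

\bibitem{Armstrong} M. A. Armstrong, On the fundamental group of an orbit space,
\textit{Proc. Cambridge Philos. Soc.} 61 (1965).

\bibitem{ArtinMazur} M. Artin and B. Mazur, \textit{Etale homotopy}, Lecture
Notes in Math. 100, Springer, 1969.

\bibitem{Asada} M. Asada, The faithfulness of the monodromy representations
associated with certain families of algebraic curves, \textit{J. Pure Appl.
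Algebra} 159 (2001).

\bibitem{Boggi2006} M. Boggi, Profinite Teichm\"uller theory,
\textit{Math. Nachr.} 279 (2006).

\bibitem{BoggiOpen} M. Boggi, The congruence subgroup property for the
hyperelliptic modular group: the open surface case, \textit{Hiroshima Math. J.}
39 (2009).

\bibitem{BoggiPro} M. Boggi, On the procongruence completion of the
Teichm\"uller modular group, \textit{Trans. Amer. Math. Soc.} 366 (2014),
arXiv:0910.4305.

\bibitem{BoggiGalois} M. Boggi, Galois coverings of moduli spaces of curves and
loci of curves with symmetry, \textit{Geom. Dedicata} 168 (2014),
arXiv:1111.2372.

\bibitem{CGP} M. Chan, S. Galatius and S. Payne, Tropical curves, graph
complexes, and top weight cohomology of $\mathcal{M}_g$, \textit{J. Amer. Math.
Soc.} 34 (2021).

\bibitem{DDH} S. Diaz, R. Donagi and D. Harbater, Every curve is a Hurwitz
space, \textit{Duke Math. J.} 59 (1989).

\bibitem{Grossman} E. K. Grossman, On the residual finiteness of certain mapping
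class groups, \textit{J. London Math. Soc.} (2) 9 (1974).

\bibitem{Harer} J. L. Harer, The virtual cohomological dimension of the mapping
class group of an orientable surface, \textit{Invent. Math.} 84 (1986).

\bibitem{HM} Y. Hoshi and S. Mochizuki, On the combinatorial anabelian geometry
of nodally nondegenerate outer representations, \textit{Hiroshima Math. J.} 41
(2011).

\bibitem{Ivanov} N. V. Ivanov, \textit{Subgroups of Teichm\"uller modular
groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{IvanovProblems} N. V. Ivanov, Fifteen problems about the mapping class
groups, \textit{Proc. Sympos. Pure Math.} 74 (2006), arXiv:math/0608325.

\bibitem{Kent} R. P. Kent IV, Congruence kernels around affine curves,
\textit{J. Reine Angew. Math.} 713 (2016). Numbering as in arXiv:1109.1267.

\bibitem{KLS} R. P. Kent IV, C. J. Leininger and S. Schleimer, Trees and mapping
class groups, \textit{J. Reine Angew. Math.} 637 (2009), arXiv:math/0611241.

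\bibitem{Matsumoto} M. Matsumoto, Galois representations on profinite braid
groups on curves, \textit{J. Reine Angew. Math.} 474 (1996).

\bibitem{Nakamura} H. Nakamura, Galois rigidity of pure sphere braid groups and
profinite calculus, \textit{J. Math. Sci. Univ. Tokyo} 1 (1994).

\bibitem{Putman} A. Putman, The rational homology of quotients of the curve
complex, arXiv:2610.10775.

\bibitem{Quick} G. Quick, Profinite homotopy theory, \textit{Doc. Math.} 13
(2008).

\bibitem{Scott} P. Scott, Subgroups of surface groups are almost geometric,
\textit{J. London Math. Soc.} (2) 17 (1978); correction, 32 (1985).

\bibitem{Serre} J.-P. Serre, \textit{Galois cohomology}, Springer, 1997.

\end{thebibliography}
}

\end{document}
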